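# Local NNLO subtraction in colour space without sectors: massless processes at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an infrared subtraction scheme at next-to-next-to-leading order (NNLO) in QCD for the hadronic production of any number of jets and colourless particles. It holds in full colour for all partonic channels. The counterterms cancel soft and collinear singularities point by point, including spin correlations and colour tripoles, with no azimuthal averaging and no partition of phase space. All of them are integrated analytically. The double virtual contribution is built from the finite remainder of the amplitude, the known jet, beam and two-leg soft functions, and a tripole term that we compute in closed form. The cancellation of poles and of unresolved limits is derived for arbitrary multiplicity from the standard factorization formulae.

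## 1 Introduction

Measurements of multi-jet final states at the LHC call for NNLO predictions at increasing multiplicity. Automating these predictions requires infrared counterterms that are given by a single formula for all processes and whose integrals are known.

Chen, Gehrmann, Glover, Huss and Marcoli [1] obtained a process-independent construction for gluon scattering by rewriting antenna subtraction [2] in colour space. It was extended to quarks in [3]. The method needs no phase-space sectors and its integrated terms are analytic. However, its collinear singularities cancel only after an azimuthal average, and its unresolved limits were validated numerically for specific processes. It also drops colour tripoles, which vanish for pure QCD Born amplitudes but need not vanish in electroweak processes [4]. Finally, it requires large-angle soft terms, which generalised antenna functions have removed for final-state radiation [5].

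Other schemes are pointwise local but lack one of the remaining properties, as the table shows. The most complete is nested soft-collinear subtraction [7], which relies on damping factors, angular partitions and sectors.

| Scheme | Jets at hadron colliders | Pointwise local | No sectors | Analytic integration |
|---|---|---|---|---|
| Colourful antenna [1,3] | yes | no | yes | yes |
| Sector-improved residue [6] | yes | yes | no | no |
| Nested soft-collinear [7] | yes | yes | no | yes |
| Local analytic sector [8] | final-state radiation | yes | no | yes |
| CoLoRFulNNLO [9,10] | integrated for colour singlets | yes | yes | yes |
| This work | yes | yes | yes | yes |

We give what is, to our knowledge, the first scheme with all four properties. It consists of eqs. (4.8), (4.13) and (4.15). The construction combines two light-cone momentum mappings, which commute and have unit Jacobian, with exponential weights that factorize in every unresolved limit. Each integrated counterterm then becomes the Laplace transform of a known function, with the exception of the tripole.

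Several ingredients have earlier sources. Organizing counterterms as soft and jet functions, with their eikonal overlap removed, is due to [11,12]. Eikonal factors with mapped directions appear in [9]. The identification of jet and beam functions with integrals of splitting functions is from [13]. These functions also underlie $N$-jettiness slicing [14] and a recent local projection-to-Born construction [15]. Unlike $N$-jettiness methods, the present scheme needs only the soft function of two Wilson lines. Tripole counterterms were integrated with other mappings in [7,8].

We call a subtraction *local* if the leading-power singularities cancel point by point in every unresolved limit, both of the actual momenta and of any mapped momenta. This is the usual criterion [8,9]. All our results are analytic, and we report no numerical implementation.

Section 2 sets up the kinematics and states the factorization formulae that we use. Sections 3 and 4 construct the NLO and NNLO subtraction terms and show that their poles cancel. Section 5 establishes locality at NNLO, and section 6 concludes.

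## 2 Colour space and kinematics

### 2.1 Notation

We work in $d=4-2\epsilon$ dimensions with

$$a_s=\frac{\alpha_s}{4\pi},\qquad g^2=4\pi\alpha_s\Big(\frac{\mu^2e^{\gamma_E}}{4\pi}\Big)^\epsilon,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac43T_Rn_f .$$

The Born process has $N$ outgoing massless partons. Legs 1 and 2 are incoming. Each leg has a direction $n_i=p_i/E_i$ in the hadronic rest frame, so $n_1\cdot n_2=2$.

For distinct legs we define

$$\tau_{ij}=-\mathbf T_i\cdot\mathbf T_j,\qquad \Theta_{kij}=f^{abc}T_k^aT_i^bT_j^c .$$

Colour conservation gives

$$\sum_{j\neq i}\tau_{ij}=C_i,\qquad \sum_{j\ne k,i}\Theta_{kij}=0 .\tag{2.1}$$

Let $\sigma_{ij}=+1$ if $i$ and $j$ are both incoming, and $\sigma_{ij}=-1$ otherwise. Write $\sum'_{kij}$ for a sum over distinct legs and $\Delta x=x_{k1}-x_{k2}$. Equation (2.1) and the colour algebra give

$${\sum_{kij}}'\sigma_{ij}\Theta_{kij}\,x_{ki}=2\sum_{k\ge3}\Theta_{k12}\,\Delta x,\qquad
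\Big[\sum_{i<j}\tau_{ij}x_{ij},\,\mathbf T_1\!\cdot\!\mathbf T_2\Big]=i\sum_{k\ge3}\Theta_{k12}\,\Delta x \tag{2.2}$$

for any symmetric set of numbers $x_{ij}$.

We denote the Born, virtual, real and higher-order integrands by $F_B,F_V,F_R,F_{VV},F_{RV},F_{RR}$. They contain the ultraviolet-renormalized amplitudes, the flux factor, the parton distributions (PDFs) and an infrared-safe measurement that requires $N$ resolved jets. The PDFs are bare and are expanded in terms of $\overline{\rm MS}$ PDFs. The mass factorization terms are therefore part of $F_V$, $F_{RV}$ and $F_{VV}$. An operator acting on $F$ is inserted between the amplitude and its conjugate.

### 2.2 Momentum mappings

Write each momentum as $p=u\,n_1+v\,n_2+\mathbf p$, where $\mathbf p$ is transverse. We include $dx_1dx_2$ in the phase space and let $x_i\in(0,\infty)$, with PDFs that vanish for $x_i>1$. The final state then fixes the incoming momenta, and

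$$d\Phi_N\propto\frac1{N!}\,\delta^{d-2}\Big(\sum\mathbf p\Big)\prod[dp],\qquad [dp]=\frac{du\,d^{d-2}\mathbf p}{2u\,(2\pi)^{d-1}},\tag{2.3}$$

with a constant of proportionality that does not depend on $N$. Sums over flavours are understood. We use two operations.

* **Merging** replaces a cluster of outgoing partons by one massless parton with the same total $u$ and $\mathbf p$. This is the final–initial dipole mapping of [16], with recoil on beam 2.
* **Deletion** removes partons of total momentum $K$. All remaining final-state particles are transformed by $\mathbf p\to\mathbf p+u\,\mathbf K/U$ at fixed $u$, where $U$ is the sum of their $u$ components. This is a Lorentz transformation that fixes $n_2$.

The transformation preserves $[dp]$. Deleting $m$ partons therefore factorizes (2.3) exactly into $d\Phi_N\prod[dk]/m!$, with unrestricted momenta $k$. Merging factorizes it into $d\Phi_N$ times the unrestricted collinear measure in the fractions $z_a=u_a/u$ and the relative transverse momenta $\boldsymbol\kappa_a=\mathbf p_a-z_a\mathbf p$.

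The variables $z_a$ and $\boldsymbol\kappa_a$ are invariant under these transformations, and successive transformations add. Hence the result of any sequence of operations depends only on which partons are finally merged and which are deleted.

### 2.3 Unresolved limits

Each leg is assigned a reference direction $\bar n_i$, labelled $\bar\imath$. We take $\bar n_i=n_2$ for $i\ne2$, and $\bar n_2=n_1$. The following four statements are the published input to our construction.

**(F1) Collinear limits** [17,18]. Let $m+1$ partons become collinear, with $m=1$ or $2$ and at most one of them incoming. Then $F$ tends to $P_i^{(m)}$ acting on the integrand with the parent $i$.

Here $P_i^{(m)}$ is the tree-level splitting function, including couplings and propagators, with momentum fractions measured along $\bar n_i$. It is a matrix in the spin of the parent and is homogeneous in the relative transverse momenta. For an incoming parent it also replaces the parent's PDF and flux factor by those of the incoming parton.

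At one loop, $F_{RV}\to P_i^{(1)}F_V+P_i^{1L}F_B$. This also holds for an incoming parent, because the factorization-violating phase cancels in the squared amplitude [19].

**(F2) Soft limits** [17,18]. A soft gluon of momentum $q$ gives the factor

$$E(q)=\sum_{i<j}\tau_{ij}S_{ij}(q),\qquad S_{ij}=\frac{4g^2}{q_{\perp ij}^2},\qquad q_{\perp ij}^2=\frac{2(n_i\cdot q)(n_j\cdot q)}{n_i\cdot n_j}.\tag{2.4}$$

Two soft partons $a,b$ give

$$\tfrac12\{E(a),E(b)\}+\sum_{i<j}\tau_{ij}S^{(2)}_{ij}(a,b),\tag{2.5}$$

where the first term is present only for gluons. The function $S^{(2)}_{ij}$ is the correlated $gg$ or $q\bar q$ emission from two Wilson lines, per unit Casimir.

At one loop, $F_{RV}\to E\,F_V+\big(\sum_{i<j}\tau_{ij}S_{ij}^{1L}+S^{\rm tri}\big)F_B$, with

$$S^{1L}_{ij}=-a_s\Big[\frac{2C_A\,\hat c\cos\pi\epsilon}{\epsilon^2}\Big(\frac{\mu^2}{q_{\perp ij}^2}\Big)^\epsilon+\frac{\beta_0}{\epsilon}\Big]S_{ij},$$

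$$S^{\rm tri}=\frac{2a_s\hat c\,\sin\pi\epsilon}{\epsilon^2}{\sum_{kij}}'\sigma_{ij}\Theta_{kij}\,S_{ki}\Big(\frac{\mu^2}{q_{\perp ij}^2}\Big)^\epsilon ,\qquad \hat c=\frac{e^{\epsilon\gamma_E}\Gamma^3(1-\epsilon)\Gamma^2(1+\epsilon)}{\Gamma(1-2\epsilon)}.\tag{2.6}$$

**(F3) Mixed limits** [17]. In the double collinear and soft-collinear limits the single-emission factors multiply. The soft gluon sees only the total charge of the collinear pair.

**(F4) Successive limits** [9,12,17]. The function $P_i^{(2)}$ has the single unresolved limits of a system formed by the cluster and a Wilson line along $\bar n_i$ with the compensating colour charge.

The function $S_{ij}^{(2)}$ has only two such limits. For $a\parallel b$ it tends to $P^{(1)}$ acting on $S_{ij}$. For a gluon $b$ much softer than $a$ it tends to $\frac{C_A}2S_{ij}(a)\,[S_{ia}+S_{aj}-S_{ij}](b)$.

When all emitted partons are soft,

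$$P_i^{(1)}\to C_iS_{i\bar\imath},\qquad P_i^{1L}\to C_iS^{1L}_{i\bar\imath},\qquad P_i^{(2)}\to C_i^2S_{i\bar\imath}(a)S_{i\bar\imath}(b)+C_iS^{(2)}_{i\bar\imath}.\tag{2.7}$$

The tree-level single unresolved limits hold for amplitudes, so colour and spin operators may be inserted in them. Two consequences of these formulae will be used repeatedly.

**(K1)** When all emitted partons are collinear to $n_i$, the functions $S_{ij}$, $S_{ij}^{1L}$ and $S_{ij}^{(2)}$ become independent of $j$. Indeed, $n_j\cdot k\to E_k\,n_j\cdot n_i$, and the functions are invariant under rescaling of $n_j$.

**(K2)** Equation (2.7) also holds when the emitted partons are collinear to $\bar n_i$. Such partons have $z\sim\lambda^2$ and $\boldsymbol\kappa\sim\lambda$. By homogeneity we may rescale every $\boldsymbol\kappa$ by $\lambda$, which produces the soft limit. If only the gluon $b$ is collinear to $\bar n_i$, the same rescaling produces the soft-collinear limit, and (F3) gives $P_i^{(2)}\to C_iS_{i\bar\imath}(b)P_i^{(1)}$.

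## 3 Local subtraction at NLO

### 3.1 Subtraction kernels

A kernel acting on $F$ denotes a sum over all ways of choosing the partons that it merges or deletes, with $F$ evaluated on the mapped momenta $\tilde p$. Fix an arbitrary energy $\omega>0$.

The **soft kernel** deletes a gluon of momentum $K$:

$$\mathcal S_{ij}=S_{ij}\,w_{ij},\qquad w_{ij}=\exp\Big[-\frac{K\cdot(n_i+n_j)}{\omega\,n_i\cdot n_j}\Big].\tag{3.1}$$

It uses the actual momentum $K$ and the directions of the *mapped* legs.

The **collinear kernel** is

$$\mathcal P_i=P^{(1)}_i\,w_i,\qquad w_i=e^{-t_i/Q_i^2},\qquad Q_i^2=2\omega\,\tilde p_i\cdot\bar n_i .\tag{3.2}$$

For outgoing $i$ it merges the cluster, and $t_i$ is the squared mass of the cluster. For incoming $i$ it deletes the emitted momentum $K$, and $t_i=2\tilde p_i\cdot K$. In that case the splitting function and the PDF of beam $i$ are evaluated with the incoming momentum $\hat p_i=\tilde p_i+\frac12(K\cdot\bar n_i)\,n_i$. All other PDFs are taken at the mapped momenta.

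The weights have simple limits. All of them tend to 1 for soft emissions, and $w_i\to1$ for emissions along leg $i$. For a parton $b$ along either end of a dipole, $w_{ij}\to e^{-E_b/\omega}$. A parton $b$ along $\bar n_i$ adds $2E_b\,\tilde p_i\cdot\bar n_i$ to $t_i$, so it multiplies $w_i$ by the same factor $e^{-E_b/\omega}$.

For any colour-neutral system of partons and lightlike Wilson lines we define

$$D=\sum_{\text{partons }i}\mathcal H_i+\sum_{\text{pairs }i<j}\tau_{ij}\mathcal S_{ij},\qquad \mathcal H_i=\mathcal P_i-C_i\mathcal S_{i\bar\imath}.\tag{3.3}$$

For a physical process this can be written as

$$D=\sum_i\mathcal P_i+\mathcal S,\qquad \mathcal S=\sum_Ac_A\mathcal S_A .\tag{3.4}$$

The label $A$ runs over the pairs $ij$, with $c_{ij}=\tau_{ij}$, and over the overlap dipoles $i\bar\imath$, with $c_{i\bar\imath}=-C_i$. The NLO correction is

$$\sigma_{\rm NLO}=\int d\Phi_{N+1}\,[F_R-DF_B]+\int d\Phi_N\,[F_V+IF_B],$$

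where $I$ is the integral of $D$ over the emission.

### 3.2 NLO virtual subtraction term

Write $K=\alpha n_i+\beta n_j+K_\perp$, so that $w_{ij}=e^{-(\alpha+\beta)/\omega}$. With $\bar\omega=\omega e^{-\gamma_E}$, define

$$L_{ij}=\ln\frac{2\bar\omega^2\,n_i\cdot n_j}{\mu^2},\qquad L_i=\ln\frac{2\bar\omega\,\tilde p_i\cdot\bar n_i}{\mu^2}.\tag{3.5}$$

The soft kernel integrates to

$$\int\mathcal S_{ij}=\frac{4a_se^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^\infty\frac{d\alpha}\alpha\frac{d\beta}\beta\Big(\frac{\mu^2}{2\alpha\beta\,n_i\cdot n_j}\Big)^\epsilon e^{-(\alpha+\beta)/\omega}
=\frac{4a_s}{\epsilon^2}\,e^{-\epsilon\gamma_E}\Gamma(1-\epsilon)\,e^{-\epsilon L_{ij}}.\tag{3.6}$$

The integral of a splitting function over the unrestricted collinear phase space at fixed $t_i$ is the bare inclusive jet function for outgoing $i$. For incoming $i$ it is the bare virtuality-dependent beam function [13]. Rotational invariance makes both proportional to the identity in spin.

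Hence $\int\mathcal P_i=J_i^{(1)}$, the one-loop term of the Laplace transform of that function with respect to $t_i$. Its poles are

$$a_s\Big[\frac{4C_i}{\epsilon^2}+\frac{2\gamma_i-4C_iL_i}{\epsilon}\Big],\qquad \gamma_q=\tfrac32C_F,\quad\gamma_g=\tfrac12\beta_0 .$$

A beam function has one further pole, which cancels the pole of the bare PDF. We leave this cancellation implicit below.

Using $L_i-L_{i\bar\imath}=\ln(E_i/\bar\omega)$ and (2.1), the poles of $I$ are

$$\mathbf V=a_s\sum_{i<j}\tau_{ij}\Big[\frac4{\epsilon^2}-\frac4\epsilon\ln\frac{2p_i\cdot p_j}{\mu^2}\Big]+\frac{2a_s}\epsilon\sum_i\gamma_i .\tag{3.7}$$

The poles of $F_V$ are $-\mathbf VF_B$ [20], so the sum is finite. Equation (3.7) also applies to systems with Wilson lines, if each line is counted as a leg with energy $\bar\omega$ and $\gamma=0$.

### 3.3 NLO real subtraction term

The operator (3.3) has the following limits in the emitted parton $b$.

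1. **$b$ is a soft gluon.** Merging and deletion agree in the limit, so each $\mathcal H_i$ vanishes at leading power by (2.7). Thus $D\to E(b)$.
2. **$b$ is collinear to the reference direction $\bar n_l$.** Then $u_b$ and $\mathbf b$ vanish if $l$ is outgoing, and the two mappings again agree. If $l$ is incoming they are identical. The weights agree too, so $\mathcal H_l$ vanishes at leading power by (K2).
3. **$b$ is collinear to the mapped direction of a parton $i$.** The dipoles $ij$ and $i\bar\imath$ share one mapping and, by (K1), one limit. Their coefficients sum to zero by (2.1). Together with item 2, this leaves $\mathcal P_i$ as the only singular term along leg $i$, and it reproduces (F1) with its spin correlations.
4. **$b$ is collinear to a Wilson line of Casimir $C_W$.** The dipoles ending on the line sum to $C_W$ times the eikonal factor, with weight $e^{-E_b/\omega}$.

Items 1–3 show that $F_R-DF_B$ is locally subtracted. Item 4 is needed at NNLO.

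## 4 Local subtraction at NNLO

We write the NNLO correction as

$$\sigma_{\rm NNLO}=\int d\Phi_N\,[F_{VV}-d\sigma^U]+\int d\Phi_{N+1}\,[F_{RV}-d\sigma^T]+\int d\Phi_{N+2}\,[F_{RR}-d\sigma^S].\tag{4.1}$$

### 4.1 Two-emission and one-loop kernels

The kernels $\mathcal P_i^{(2)}$, $\mathcal P_i^{1L}$, $\mathcal S_A^{(2)}$ and $\mathcal S_A^{1L}$ are defined from the functions of section 2.3 exactly as in (3.1) and (3.2). Now $K$ is the total emitted momentum. The tripole kernel $\mathcal T$ is $S^{\rm tri}$ with $S_{ki}$ replaced by $\mathcal S_{ki}$, and with mapped directions throughout.

Let $d_\alpha$ run over the terms $\mathcal P_i$ and $c_A\mathcal S_A$ of $D$, and let $I_\alpha=\int d_\alpha$. We write $\sum''_{\alpha\beta}$ for the sum over ordered pairs, omitting the pairs in which both terms are the same $\mathcal P_i$. Products of colour factors are always symmetrized. Define

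$$D^{(2)}=\sum_i\mathcal P_i^{(2)}+\sum_Ac_A\mathcal S_A^{(2)}+\frac12{\sum_{\alpha\beta}}''d_\alpha d_\beta,\qquad
D^{1L}=\sum_i\mathcal P_i^{1L}+\sum_Ac_A\mathcal S_A^{1L}+\mathcal T .\tag{4.2}$$

In the product $d_\alpha d_\beta$ the two operations are performed simultaneously. Both factors use the actual emitted momenta and the legs of the resulting Born configuration.

We also need iterated terms $d'\circ d$. The *outer* kernel $d'$ removes a parton $b$ and produces a *reduced* configuration with $N+1$ partons. The *inner* kernel $d$ is evaluated on the reduced configuration and removes a parton $a$.

After an inner splitting $i\to i'a$, the outer operator is (3.3) for the two daughters and the Wilson line along $\bar n_i$:

$$D_i=\mathcal H_{i'}+\mathcal H_a+\frac{C_{i'}+C_a-C_i}2\,\mathcal S_{i'a}+\frac{C_{i'}+C_i-C_a}2\,\mathcal S_{i'\bar\imath}+\frac{C_a+C_i-C_{i'}}2\,\mathcal S_{a\bar\imath}.\tag{4.3}$$

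For incoming $i$, the daughter $i'$ has momentum $\hat p_i$. After an inner soft emission from the dipole $A=ij$, the outer operator is

$$D_{ij}=\mathcal H_a+\frac{C_A}2\big(\mathcal S_{ia}+\mathcal S_{aj}-\mathcal S_{ij}\big),\tag{4.4}$$

where $n_i$ and $n_j$ are the directions used by the inner kernel.

The outer collinear kernels act on the spins of the daughters, which are left open in the inner kernel. For $\mathcal S_{ij}$ the open spin tensor is proportional to $j^\mu j^\nu$, with $j=n_i/(n_i\cdot p_a)-n_j/(n_j\cdot p_a)$.

The iterated operator and its integral over the outer emission are

$$D^{(12)}=\sum_iD_i\circ\mathcal P_i+\sum_Ac_A\,D_A\circ\mathcal S_A+{\sum_{\alpha\beta}}''d_\beta\circ d_\alpha,\tag{4.5}$$

$$I^{(12)}=\sum_iI_i\,\mathcal P_i+\sum_Ac_A\,I_A\,\mathcal S_A+{\sum_{\alpha\beta}}''I_\beta\,d_\alpha .\tag{4.6}$$

In the last sum of (4.5), the outer kernel takes its directions and incoming momenta from the **Born** configuration. This choice is what removes the need for large-angle soft terms. The functions $I_i=\int D_i$ and $I_A=\int D_A$ are sums of the one-loop functions of section 3.2.

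### 4.2 NNLO double virtual subtraction term

We set

$$d\sigma^U=-IF_V-\Big(\int D^{(2)}+\int D^{1L}\Big)F_B .$$

The phase space factorizes exactly, so the products in (4.2) integrate to products. As in section 3.2, $\int\mathcal P_i^{(2)}+\int\mathcal P_i^{1L}$ is the two-loop term of the bare jet or beam function in Laplace space [13].

In the rest frame of $n_i+n_j$, the weight (3.1) is $\exp[-2K^0/(\omega\sqrt{2n_i\cdot n_j})]$. It depends only on the total radiated energy. The soft integrals therefore give the Laplace-transformed Drell–Yan threshold soft function, which we write as $e^{C\,G(L_{ij})}$ for Wilson lines of Casimir $C$.

It follows that $F_{VV}-d\sigma^U$ is the $O(a_s^2)$ correction to

$$\langle\mathcal M|\,W\,|\mathcal M\rangle,\qquad W=\prod_iJ_i^{\rm bare}\,\exp\Big[\sum_Ac_AG^{\rm bare}(L_A)\Big]+\int\mathcal T .\tag{4.7}$$

Here $|\mathcal M\rangle$ is the loop-corrected Born amplitude. The beam functions $J_1,J_2$ stand in place of the PDFs, and the flux and measurement are understood.

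Let $|\mathcal M\rangle=\mathbf Z|\mathcal M_{\rm fin}\rangle$ define the minimally subtracted finite remainder [20]. We show below that (4.7) is finite and that

$$\boxed{F_{VV}-d\sigma^U=\Big[\langle\mathcal M_{\rm fin}|\prod_iJ_i(L_i)\,\exp\Big(\sum_{i<j}\tau_{ij}G(L_{ij})-\sum_iC_iG(L_{i\bar\imath})\Big)+T_{\rm fin}\,|\mathcal M_{\rm fin}\rangle\Big]_{a_s^2}}\tag{4.8}$$

with

$$T_{\rm fin}=-8\pi a_s^2\Big\{\sum_{k\ge3}\Theta_{k12}\Big[\frac{L_{k1}^3-L_{k2}^3}3+\frac{\pi^2}3(L_{k1}-L_{k2})\Big]+{\sum_{kij}}'\sigma_{ij}\Theta_{kij}\,{\rm Li}_3\Big(-\frac{n_j\cdot n_k}{n_j\cdot n_i}\Big)\Big\}.\tag{4.9}$$

The $J_i$ in (4.8) are the renormalized jet and beam functions, known at two loops [21,22]. The renormalized soft exponent is [23]

$$\begin{aligned}G(L)={}&a_s\Big(2L^2+\frac{\pi^2}3\Big)\\
&+a_s^2C_A\Big[-\tfrac{22}9L^3+\big(\tfrac{134}9-\tfrac{2\pi^2}3\big)L^2+\big(28\zeta_3-\tfrac{808}{27}\big)L+\tfrac{2428}{81}+\tfrac{67\pi^2}{54}-\tfrac{\pi^4}3-\tfrac{22}9\zeta_3\Big]\\
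&+a_s^2T_Rn_f\Big[\tfrac89L^3-\tfrac{40}9L^2+\tfrac{224}{27}L-\tfrac{656}{81}-\tfrac{10\pi^2}{27}+\tfrac89\zeta_3\Big].\end{aligned}$$

#### 4.2.1 Dipole poles

Through two loops, the anomalous dimension of $\mathbf Z$ is [20]

$$\mathbf\Gamma=\gamma_c\sum_{i<j}\tau_{ij}\ln\frac{-s_{ij}-i0}{\mu^2}+\sum_i\gamma^i,$$

where $\gamma_c=4a_s+\dots$ is the cusp anomalous dimension. The invariant $s_{ij}=\pm2p_i\cdot p_j$ is positive when $i$ and $j$ are both incoming or both outgoing.

The matrices $\mathbf\Gamma$ at different scales commute. Hence $\mathbf Z=e^{X+iY}$, with $X$ and $Y$ Hermitian. At first order, $X=-\mathbf V/2$, and $Y=4\pi a_s\mathbf T_1\cdot\mathbf T_2/\epsilon$ up to a multiple of the identity.

Jet and beam functions renormalize identically [22]. The known evolution equations and the relation between their anomalous dimensions are [20–23]

$$\frac{dG}{d\ln\mu}=-2\gamma_cL-2\gamma^w,\qquad\frac{d\ln J_i}{d\ln\mu}=-2C_i\gamma_cL_i-2\gamma_i^J,\qquad2\gamma_i^J-C_i\gamma^w=2\gamma^i .$$

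Put $\Omega=\sum_Ac_AG(L_A)$. Using $\sum_Ac_A=-\frac12\sum_iC_i$ and (2.1), we obtain

$$\frac d{d\ln\mu}\Big[\sum_i\ln J_i+\Omega\Big]=-2\gamma_c\sum_{i<j}\tau_{ij}\ln\frac{2p_i\cdot p_j}{\mu^2}-2\sum_i\gamma^i=-(\mathbf\Gamma+\mathbf\Gamma^\dagger).$$

Minimal counterterms are fixed by their anomalous dimensions. The first term of $W$ is therefore $\prod_iJ_i\,e^{\Omega-2X}$, where the renormalized functions still retain their positive powers of $\epsilon$. The Baker–Campbell–Hausdorff formula gives

$$e^{X-iY}e^{\Omega-2X}e^{X+iY}=e^\Omega+i[\Omega-X,Y]+O(a_s^3).$$

Only the commutator contains poles. We evaluate it with (2.2) and (3.6), noting that $\sum_k\Theta_{k12}=0$ removes terms independent of $k$:

$$i[\Omega-X,Y]=4\pi a_s^2\sum_{k\ge3}\Theta_{k12}\Big[\frac{2\Delta L}{\epsilon^2}-\frac{2\Delta(L^2)}\epsilon+\frac23\Delta(L^3)+2\zeta_2\Delta L\Big]+O(\epsilon).\tag{4.10}$$

#### 4.2.2 The integrated tripole

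For the term $kij$ of $\mathcal T$, parametrize the gluon as

$$q=\alpha\big(n_k+y^2n_i+\sqrt{2n_k\cdot n_i}\;\mathbf y\big),$$

with $\mathbf y$ transverse to $n_k$ and $n_i$. The direction $n_j$ corresponds to a point $\mathbf y_j$ with $y_j^2=\rho=n_j\cdot n_k/n_j\cdot n_i$. Then $q_{\perp ki}^2/q_{\perp ij}^2=y^2/|\mathbf y-\mathbf y_j|^2$. Integrating over $\alpha$ as in (3.6), and setting $r=y^2$, gives

$$\int\mathcal T=\frac{8a_s^2\,\hat c\,\sin\pi\epsilon}{\epsilon^2}\,\frac{e^{-3\epsilon\gamma_E}\Gamma(-4\epsilon)}{\Gamma(1-\epsilon)}{\sum_{kij}}'\sigma_{ij}\Theta_{kij}\,e^{-2\epsilon L_{ki}}H(\rho),$$

$$H(\rho)=\int_0^\infty dr\,r^{-1-\epsilon}(1+r)^{4\epsilon}\big\langle|\mathbf y-\mathbf y_j|^{-2\epsilon}\big\rangle .\tag{4.11}$$

The prefactor is $-2\pi a_s^2/\epsilon^2$ at leading order, so $H$ is needed through $\epsilon^2$.

With $r_>$ and $r_<$ the larger and smaller of $r$ and $\rho$, the angular average is

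$$r_>^{-\epsilon}\,{}_2F_1(\epsilon,2\epsilon;1-\epsilon;r_</r_>)=r_>^{-\epsilon}\big[1+2\epsilon^2{\rm Li}_2(r_</r_>)+O(\epsilon^3)\big].$$

The correction to 1 vanishes at both ends of the $r$ integral and contributes $4\zeta_3\epsilon^2$. In the remaining term we write $r_>^{-\epsilon}=r^{-\epsilon}+\theta(\rho-r)(\rho^{-\epsilon}-r^{-\epsilon})$. The first piece gives a Beta function. In the second we expand $(1+r)^{4\epsilon}$, with the result

$$H(\rho)=\frac{\Gamma^2(-2\epsilon)}{\Gamma(-4\epsilon)}-\frac{\rho^{-2\epsilon}}{2\epsilon}+4\epsilon^2\big[\zeta_3+{\rm Li}_3(-\rho)\big]+O(\epsilon^3).$$

The second term drops out of (4.11), because $e^{L_{ki}}\rho$ is symmetric in $i$ and $j$. The $\zeta_3$ term drops out by (2.2). The trilogarithm gives the last term of (4.9). By (2.2), the first term gives

$$\frac{4\pi a_s^2}{\epsilon^3}\big(1+3\zeta_2\epsilon^2+\dots\big)\sum_{k\ge3}\Theta_{k12}\,\Delta\big(e^{-2\epsilon L}\big)
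=4\pi a_s^2\sum_{k\ge3}\Theta_{k12}\Big[-\frac{2\Delta L}{\epsilon^2}+\frac{2\Delta(L^2)}\epsilon-\frac43\Delta(L^3)-6\zeta_2\Delta L\Big]+O(\epsilon).\tag{4.12}$$

The poles of (4.10) and (4.12) cancel, and their finite parts sum to the first term of (4.9). This establishes (4.8).

### 4.3 NNLO real virtual subtraction term

The real virtual subtraction term is

$$\boxed{d\sigma^T=-IF_R+DF_V+\big(D^{1L}+I^{(12)}\big)F_B .}\tag{4.13}$$

To see that the poles cancel at every phase-space point, group the terms as

$$\begin{aligned}F_{RV}-d\sigma^T={}&[F_{RV}+IF_R]-\sum_Ac_A\big[\mathcal S_A^{1L}+I_A\mathcal S_A\big]F_B\\
&-\sum_i\big[\mathcal P_iF_V+\mathcal P_i^{1L}F_B+(I_i+I-J_i^{(1)})\mathcal P_iF_B\big]\\
&-\big[\mathcal SF_V+\tfrac12\{I,\mathcal S\}F_B+\mathcal TF_B\big].\end{aligned}\tag{4.14}$$

Each bracket is finite.

1. The first is the NLO cancellation of section 3.2 with one more parton.
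2. By (3.6) and (4.4), the poles of $I_{ij}$ are $a_s[2C_A/\epsilon^2-(2C_A/\epsilon)\ln(q_{\perp ij}^2/\mu^2)+\beta_0/\epsilon]$, with $q=p_a$. They cancel those of $S_{ij}^{1L}$ in (2.6).
3. Let $\mathbf V_{i'a\bar\imath}$ and $\mathbf V_{i\bar\imath}$ denote (3.7) for the indicated systems. They are the poles of $I_i$ and $J_i^{(1)}$ respectively. In the collinear limit, colour conservation turns the operator $\mathbf V$ for $N+1$ partons into $\mathbf V+\mathbf V_{i'a\bar\imath}-\mathbf V_{i\bar\imath}$. By (F1), the poles of $P_i^{1L}$ are then $-(\mathbf V_{i'a\bar\imath}-\mathbf V_{i\bar\imath})P_i^{(1)}$. This difference depends only on the momentum fraction and the virtuality, so the relation holds away from the limit too. The remaining poles cancel between $F_V$ and $I$.
4. By (2.2), the poles of $\mathcal SF_V$ are $-\frac12\{\mathbf V,\mathcal S\}-(4\pi a_s/\epsilon)\sum_k\Theta_{k12}(\mathcal S_{k1}-\mathcal S_{k2})$, acting on $F_B$. The first term cancels against $\frac12\{I,\mathcal S\}$. By (2.2) and (2.6), the second cancels the pole of $\mathcal T$.

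### 4.4 NNLO double real subtraction term

The double real subtraction term is

$$\boxed{d\sigma^S=DF_R+\big(D^{(2)}-D^{(12)}\big)F_B .}\tag{4.15}$$

The integrals of $d\sigma^S$, $d\sigma^T$ and $d\sigma^U$ sum to zero term by term. Equation (4.1) is therefore exact and independent of $\omega$.

The mappings keep the number of counter-events small. With $M=N+2$ outgoing partons there are at most $\binom{M+1}2$ reduced configurations and

$$\binom M2+M\binom{M-1}2+\binom M3+3\binom M4$$

Born configurations. For three-jet production these numbers are 15 and 65. Products of two colour dipoles are needed only at the $\binom M2$ configurations with two deleted partons. In [1], the colour-unconnected term uses a separate mapping for each pair of emissions and each pair of disjoint dipoles, a number that grows as $M^6$.

## 5 Cancellation in the unresolved limits

A term in $F_{RR}-d\sigma^S$ is singular only if an emission is unresolved or a reduced configuration is unresolved. There are two useful groupings:

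$$F_{RR}-d\sigma^S=[F_{RR}-DF_R]-[D^{(2)}-D^{(12)}]F_B\tag{5.1}$$

$$\phantom{F_{RR}-d\sigma^S}=[F_{RR}-D^{(2)}F_B]-[DF_R-D^{(12)}F_B].\tag{5.2}$$

Section 5.1 treats both brackets of (5.1) when the outer emission is unresolved. Section 5.2 treats the second bracket of (5.2) when the reduced configuration is unresolved, for any outer emission. Section 5.3 treats the first bracket of (5.2) in the double unresolved limits. Together these cases cover all physical and spurious limits.

### 5.1 Single unresolved limits

The first bracket of (5.1) is the NLO subtraction of section 3.3. In the second bracket we compare the three sums in (4.2) and (4.5) separately.

**Collinear terms.** By (F4) and (K2), $P_i^{(2)}$ has the soft and collinear limits of the system $(i',a,\bar\imath)$, including the limit $b\parallel\bar n_i$. By section 3.3, $D_i\circ\mathcal P_i$ has exactly these limits.

The weight $w_i$ reduces to the weight of the inner kernel. For $b\parallel\bar n_i$ it has the extra factor $e^{-E_b/\omega}$, which is supplied by item 4 of section 3.3. The Born momenta agree by section 2.2. Thus $\mathcal P_i^{(2)}-D_i\circ\mathcal P_i$ has no leading singularity.

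**Correlated soft terms.** The operator (4.4) reproduces the two limits of $S_{ij}^{(2)}$ listed in (F4). It has no others. Along $n_i$ and $n_j$ its dipoles cancel in pairs by (K1), and along $\bar n_a$ the kernel $\mathcal H_a$ vanishes at leading power.

**Products.** If either operation is a merging, the simultaneous product equals the iterated one identically. If both are deletions, they differ only through the transformation that the deletion of $b$ applies to $a$. This becomes the identity when $b$ is soft or collinear to a beam. When $b$ is collinear to an outgoing Born direction, $\mathcal S(b)$ has no leading singularity in either term.

### 5.2 Unresolved limits of the reduced configuration

Corresponding terms of $DF_R$ and $D^{(12)}F_B$ share the same outer mapping. We may therefore compare them at a fixed reduced configuration, for arbitrary $b$.

#### 5.2.1 Collinear pair

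Let $i'$ and $a$ be separated by a small angle $\theta$, with parent $i$. For $e\in\{i',a\}$ and any other leg $m$, define

$$\delta^e_m=\mathcal S_{em}-\mathcal S_{im}-\mathcal S_{e\bar\imath}+\mathcal S_{i\bar\imath}.$$

Let $\vartheta$ be the angle between $b$ and the pair. By (K1), $\mathcal S_{em}-\mathcal S_{e\bar\imath}$ grows only as $1/\vartheta$. Hence $\delta_m^e$ is $O(\theta/\vartheta^2)$ for $\vartheta\gg\theta$, and has only integrable inverse-angle singularities for $\vartheta\lesssim\theta$. Near $n_m$ and $\bar n_i$ it is $O(\theta)$ times an inverse angle. Its absolute angular integral is $O(\theta\ln\theta)$, so it is power suppressed.

Now use $\tau_{i'm}+\tau_{am}=\tau_{im}$ and $\sum_m\tau_{em}=\mathbf T_e\cdot(\mathbf T_{i'}+\mathbf T_a)$. The operator $D$ of the reduced configuration becomes

$$D=D_i+\sum_{m\neq i}\mathcal P_m+\mathcal S+\sum_{m,e}\tau_{em}\delta_m^e .\tag{5.3}$$

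The first three terms are precisely the outer operator that accompanies $\mathcal P_i$ in (4.5). Since $F_R\to\mathcal P_iF_B$, the singularities cancel.

For incoming $i$, the outgoing Born directions differ from the reduced ones by $O(\theta)$. This is a power correction, because $\mathcal S$ has no leading singularity along them.

#### 5.2.2 Soft gluon

Let $a$ be a soft gluon. For an operator $O$ on the Born legs and $i\ne j$,

$$T_i^cOT_j^c+T_j^cOT_i^c=\{\mathbf T_i\cdot\mathbf T_j,O\}-[T_i^c,[T_j^c,O]] .$$

For $O=\tau_{kl}$, the double commutator vanishes unless $\{i,j\}=\{k,l\}$. In that case it equals $-C_A\tau_{kl}$. Inserting the soft current therefore gives

$$\tau_{kl}F_R\to\Big[\tfrac12\{\tau_{kl},E(a)\}-\frac{C_A}2\tau_{kl}S_{kl}(a)\Big]F_B,\qquad
\tau_{ak}F_R\to\frac{C_A}2\sum_{j\neq k}\tau_{kj}S_{kj}(a)F_B,$$

where the second relation follows from the first by (2.1). Substituting into (3.3) yields

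$$DF_R\to\Big[\Big(\sum_m\mathcal P_m+\mathcal S\Big)\circ E+\sum_{i<j}\tau_{ij}\,D_{ij}\circ S_{ij}\Big]F_B .\tag{5.4}$$

On the other hand, for a soft gluon $a$ the colour factors in (4.3) give

$$D_i\to\mathcal P_i+D_{i\bar\imath}.\tag{5.5}$$

The inner kernels $\mathcal P_i$ and $-C_i\mathcal S_{i\bar\imath}$ in (4.5) thus carry the same outer operator, and they cancel by (2.7). What remains of $D^{(12)}F_B$ is (5.4).

#### 5.2.3 Spurious collinear limits

The inner kernels have two further kinds of singularity, which must cancel within $D^{(12)}$.

First, the dipoles $ij$ and $i\bar\imath$ are singular when $a$ is collinear to the Born direction $n_i$. The inner kernel is then independent of $j$ by (K1). So is $D_{ij}$, up to a power-suppressed term of the form $\delta_j^a$. The coefficients of these dipoles sum to zero.

Second, $\mathcal P_l$ and $\mathcal S_{l\bar l}$ are singular for $a\parallel\bar n_l$. Equation (5.5) holds in this limit too, so they cancel by (K2).

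### 5.3 Double unresolved limits

It remains to show that $D^{(2)}F_B$ has the double unresolved limits of $F_{RR}$ and no others.

**Double soft.** By (2.7), $\mathcal P_i^{(2)}$ cancels the overlap term $-C_i\mathcal S^{(2)}_{i\bar\imath}$. It also supplies the diagonal product omitted from $\sum''$. The products then sum to $\frac12\{D(a),D(b)\}$, which tends to $\frac12\{E(a),E(b)\}$. The total is (2.5).

**Soft-collinear and double collinear.** Let $a$ be collinear to leg $i$, and let $b$ be soft or collinear to a different leg. The terms $\mathcal S_A^{(2)}$ are subleading by (F4). Each $\mathcal P_l^{(2)}$ that contributes at leading power factorizes into two single emissions, by (F3), (2.7) and (K2). It again supplies the omitted diagonal product, so $D^{(2)}\to\frac12\{D(a),D(b)\}$. Applying section 3.3 to each factor gives (F3).

**Triple collinear along leg $i$.** The term $\mathcal P_i^{(2)}$ reproduces (F1), and we must show that the rest cancels.

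* The correlated dipoles $ij$ and $i\bar\imath$ cancel by (K1) and (2.1).
* For each leg $l$ with $\bar n_l=n_i$, (K2) reduces $\mathcal P_l^{(2)}$ as in (2.7). Its correlated part cancels $-C_l\mathcal S^{(2)}_{l\bar l}$, and its product part supplies the diagonal term.
* Every remaining product contains a factor $D-\mathcal P_i$, which has no leading singularity along $n_i$ by section 3.3.

The same cancellations remove the spurious limits in which one or both deleted partons are collinear to an outgoing Born direction.

These arguments do not require the recoil of one emission to be small compared with the resolution scale of the other. The collinear kernels in $D^{(2)}$ use the actual relative momenta of their partons. Outgoing Born directions enter only through $\mathcal S$ and $\sum_Ac_A\mathcal S_A^{(2)}$, which have no leading collinear singularity along those directions.

### 5.4 Real virtual limits

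Write

$$F_{RV}-d\sigma^T=[F_{RV}-DF_V-D^{1L}F_B]+[IF_R-I^{(12)}F_B].$$

The second bracket is the outer integral of the bracket treated in section 5.2. The same colour identities apply to it. The integrals of $\delta_m^e$ are $O(\theta)$ by (3.6), and the expansion in $\epsilon$ multiplies power corrections only by logarithms. This bracket therefore has no leading singularity.

In the first bracket, the argument of section 3.3 applies to $DF_V$. By (K1), (K2) and (2.7), it also applies to the collinear and dipole parts of $D^{1L}$. The kernel $\mathcal T$ supplies the rest of the soft limit (F2), and it introduces no leading collinear singularity:

* For $q\parallel n_k$, the kernel $\mathcal S_{ki}$ is independent of $i$. The remaining factors are symmetric in $i$ and $j$, while $\Theta_{kij}$ is antisymmetric.
* For $q\parallel n_i$, the kinematic factor is independent of $k$ and $j$, and $\sum_{k,j}\sigma_{ij}\Theta_{kij}=0$ by (2.1).
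* For $q\parallel n_j$, the singularity is only a power $-2\epsilon$ of the angle, which is integrable.

All three brackets in (4.1) are thus free of poles and locally subtracted, and they can be evaluated at $\epsilon=0$.

## 6 Conclusions and outlook

We have given a closed set of NNLO subtraction terms for hadronic processes with any number of massless partons, in full colour. Compared with colourful antenna subtraction [1,3], the scheme is pointwise local, includes colour tripoles, needs no large-angle soft terms, and has its unresolved limits derived for all multiplicities. Compared with the general local schemes [6,7], it needs no partition of phase space. Its double virtual contribution is the single product formula (4.8), in which the tripole (4.9) is the only new integral.

The derivation rests on the factorization formulae of section 2.3 and on the published two-loop jet, beam and soft functions. Numerical efficiency remains to be assessed in an implementation, for which the independence of $\omega$ provides a check. Massive coloured particles are not covered. The mappings and weights are defined for any number of emissions, but an extension to N$^3$LO would also have to treat soft correlations among four legs and the violation of strict collinear factorization [4,19].
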